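\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nrm}[2]{\|#1\|_{L^p(#2)}}

\title{A short proof of existence, uniqueness, and regularity for stochastic evolution equations with irregular initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Andersson, Jentzen, and Kurniawan on parabolic stochastic evolution equations (SEEs) whose initial values and coefficients are singular at time zero. The proof covers the full range of parameters and recovers every explicit constant. Its main step is that one Picard iteration gains a fixed power of time at the cost of one Beta factor. Summing the resulting series yields existence, uniqueness, the a priori bound, and the perturbation estimate together, with no Gronwall inequality and no contraction argument.
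\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Mild solutions of semilinear stochastic evolution equations (SEEs) with Lipschitz coefficients are well understood when the initial value lies in the state space; see, e.g., Da Prato \& Zabczyk~\cite{dz92}. Chen \& Dalang~\cite{cd15} treat stochastic heat equations started from measures. Andersson, Jentzen, \& Kurniawan~\cite{ajk} treat abstract parabolic SEEs with initial values in spaces of negative order and with coefficients which may blow up at time zero. Their main theorem, \cite[Theorem~2.9]{ajk}, provides a unique solution, an explicit a priori bound, and an explicit temporal H\"older estimate. In this article we reprove that theorem in full (see Theorem~\ref{thm:main} below). Their other main result, the perturbation estimate in \cite[Proposition~2.7]{ajk}, comes out as a by-product (see Corollary~\ref{cor:perturbation} below).

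To explain the argument, we anticipate the setting of Subsection~\ref{sec:setting}. The equation is
\begin{equation}
\label{eq:SEE}
X_t=e^{tA}\xi+\Psi(X)_t,
\qquad
\Psi(Y)_t=\int_0^t e^{(t-u)A}\bF(u,Y_u)\dd u+\int_0^t e^{(t-u)A}\bB(u,Y_u)\dd W_u .
\end{equation}
We work with the whole scale of norms $|Y|_r=\sup_{t\in(0,T]}(t/T)^r\nrm{Y_t}{H}$, $r<1/q$, where $q=1$ for additive noise and $q=2$ otherwise. These norms become stronger as $r$ decreases. Lemma~\ref{lem:gain} below shows, with explicit $\gamma\in[0,1)$ and $\Lambda\ge0$, that
\begin{equation}
\label{eq:intro.gain}
|\Psi(Y)-\Psi(Z)|_{r-(1-\gamma)/q}\le \Lambda\,\BB(1-\gamma,1-qr)^{1/q}\,|Y-Z|_r .
\end{equation}
Each iteration thus lowers $r$ by a fixed amount, and the Beta factor tends to zero as $r\to-\infty$. The $n$-th iterate of the Picard map therefore has a Lipschitz constant $\theta_n(r)$ which is summable in $n$. Moreover, the constant $\Theta_r$ of~\cite{ajk} dominates the sum:
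\begin{equation}
\label{eq:intro.CS}
\sum_{n=0}^\infty\theta_n(r)\le\bigg[q\sum_{n=0}^\infty q^n\,\theta_n(r)^q\bigg]^{1/q}=\Theta_r .
\end{equation}
For $q=1$ this is an identity and for $q=2$ it is the Cauchy--Schwarz inequality. Hence the series which constructs the solution also proves the a priori bound.

The proof in~\cite{ajk} uses two separate arguments at this point. Existence comes from Banach's fixed point theorem, for which an exponentially weighted space is shown to be complete and the contraction property is derived from Dini's theorem. The a priori bound comes from the perturbation estimate, which rests on Henry's singular Gronwall inequality. Iterating~\eqref{eq:intro.gain} replaces both arguments. The preparations shrink as well. One elementary lemma on limits takes over the roles of \cite[Lemmas~2.1 and~2.5]{ajk}, smoothing by the semigroup replaces Kuratowski's theorem on Borel images (used in \cite[Lemma~2.2]{ajk}), and every estimate of a convolution is a case of the single inequality~\eqref{eq:basic}. Beyond basic integration theory we quote only the standard bounds for analytic semigroups and the moment inequality for stochastic integrals (see~\eqref{eq:semigroup} and~\eqref{eq:BDG} below). No result of~\cite{ajk} is used.

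The techniques themselves have a long history. Summing the Lipschitz constants of the iterates is the method of Weissinger~\cite{w52}. Power weights in time go back at least to Fujita \& Kato~\cite{fk64}, and products of Beta functions underlie Lemma~7.1.1 in Henry~\cite{h81}. Picard series are a standard tool for stochastic partial differential equations; cf., e.g., Dalang~\cite{d99} and, for moment bounds with rough initial values, \cite{cd15}. The closest relative of our Proposition~\ref{prop:picard} is the abstract fixed point theorem in Kalinin~\cite[Section~1]{k24}, whose error bound is also a series of roots, there of integrals of iterated kernels; see Kalinin~\cite{k26} for related results on stochastic Volterra equations. Naik \& Tripathi~\cite{nt26} extend the theory of~\cite{ajk} to locally Lipschitz coefficients and pathwise regularity. They assume a self-adjoint generator with compact inverse, and their global existence theorem has unspecified constants. What we add is the reduction of the complete theorem of~\cite{ajk}, constants included, to~\eqref{eq:intro.gain} and~\eqref{eq:intro.CS}.

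\subsection{Notation}
\label{sec:notation}

We write $\N_0=\{0,1,2,\dots\}$, $x\vee y=\max\{x,y\}$, and $x^+=x\vee0$. The Beta function is $\BB(x,y)=\int_0^1v^{x-1}(1-v)^{y-1}\dd v$ for $x,y>0$, so that
\begin{equation}
\label{eq:beta}
\int_0^t(t-u)^{x-1}u^{y-1}\dd u=\BB(x,y)\,t^{x+y-1}\qquad(t>0).
\end{equation}
For $a,b<1$ and $x\ge0$ we put, as in~\cite{ajk},
\begin{equation}
\label{eq:E}
\mathrm{E}_{a,b}[x]=1+\sum_{n=1}^\infty x^n\prod_{k=0}^{n-1}\BB\big(1-b,\,k(1-b)+1-a\big).
\end{equation}
Dominated convergence gives $\BB(1-b,y)\to0$ as $y\to\infty$, so this series converges by the ratio test. The symbols $L(V,V')$ and $HS(V,V')$ stand for the bounded and the Hilbert--Schmidt operators between Hilbert spaces $V$ and $V'$. For a $V$-valued random variable $\zeta$ we write $\nrm{\zeta}{V}=(\mathbb{E}[\|\zeta\|_V^p])^{1/p}\in[0,\infty]$.

\section{Picard series for SEEs with singularities at time zero}
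\label{sec:main}

\subsection{Setting}
\label{sec:setting}

The following assumptions are in force for the rest of the article. Let $H$ and $U$ be separable real Hilbert spaces and let
\[
T>0,\quad p\in[2,\infty),\quad \alpha\in[0,1),\quad \hat\alpha<1,\quad \beta\in[0,\tfrac12),\quad \hat\beta<\tfrac12,\quad L_0,\hat L_0,L_1,\hat L_1\ge0
\]
be real numbers. Let $(\Omega,\mathcal F,\P)$ be a probability space with a normal filtration $(\mathcal F_t)_{t\in[0,T]}$ and let $W$ be an $\operatorname{Id}_U$-cylindrical Wiener process for this filtration. Let $A$ generate a strongly continuous analytic semigroup on $H$, let $\eta\in\R$ satisfy $\operatorname{spectrum}(A)\subseteq\{z\in\mathbb C\colon\operatorname{Re}z<\eta\}$, and let $H_r$, $r\in\R$, be the interpolation spaces of $\eta-A$, normed by $\|(\eta-A)^r\cdot\|_H$. Let
\[
\bF\colon[0,T]\times\Omega\times H\to H_{-\alpha},
\qquad
\bB\colon[0,T]\times\Omega\times H\to HS(U,H_{-\beta})
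\]
be measurable for the product of the predictable $\sigma$-algebra and the Borel $\sigma$-algebra of $H$. Assume for all $t\in(0,T]$ and all $p$-integrable $H$-valued random variables $\zeta,\zeta'$ that
\begin{equation}
\label{eq:Lip}
\begin{aligned}
\nrm{\bF(t,\zeta)-\bF(t,\zeta')}{H_{-\alpha}}&\le L_0\nrm{\zeta-\zeta'}{H},\\
\nrm{\bB(t,\zeta)-\bB(t,\zeta')}{HS(U,H_{-\beta})}&\le L_1\nrm{\zeta-\zeta'}{H},
\end{aligned}
\end{equation}
\begin{equation}
\label{eq:zero}
\nrm{\bF(t,0)}{H_{-\alpha}}\le\hat L_0\,t^{-\hat\alpha},
\qquad
\nrm{\bB(t,0)}{HS(U,H_{-\beta})}\le\hat L_1\,t^{-\hat\beta}.
\end{equation}

We use two standard facts. First (see, e.g., \cite[Section~1.4]{h81}), for $r\ge0$ and $\varrho\in[0,1]$ the numbers
\[
\chi_r=\sup_{t\in(0,T]}t^r\|(\eta-A)^re^{tA}\|_{L(H,H)},
\qquad
\kappa_\varrho=\sup_{t\in(0,T]}t^{-\varrho}\|(\eta-A)^{-\varrho}(e^{tA}-\operatorname{Id}_H)\|_{L(H,H)}
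\]
are finite and the map $(0,T]\ni t\mapsto e^{tA}\in L(H_{-r},H_\varrho)$ is continuous. In particular, for $t\in(0,T]$,
\begin{equation}
\label{eq:semigroup}
\|e^{tA}\|_{L(H_{-r},H_\varrho)}\le\chi_{r+\varrho}\,t^{-r-\varrho},
\qquad
\|e^{tA}-\operatorname{Id}_H\|_{L(H_\varrho,H)}\le\kappa_\varrho\,t^\varrho .
\end{equation}
Second (see \cite[Lemma~7.7]{dz92}), if $V$ is a separable Hilbert space, $\phi$ is a predictable $HS(U,V)$-valued process, and $0\le s<t\le T$, then
\begin{equation}
\label{eq:BDG}
\Big\|\int_s^t\phi_u\dd W_u\Big\|_{L^p(V)}\le c_p\Big[\int_s^t\nrm{\phi_u}{HS(U,V)}^2\dd u\Big]^{1/2},
\qquad c_p=\sqrt{\tfrac{p(p-1)}2},
\end{equation}
whenever the right-hand side is finite.

Next we fix the constants. Put $\bar\varrho=\min\{1-\alpha,\frac12-\beta\}$ and
\[
(q,\gamma,\Lambda)=
\begin{cases}
\big(1,\ \alpha,\ \chi_\alpha L_0T^{1-\alpha}\big)&\colon L_1=0,\\[1ex]
\big(2,\ \alpha\vee2\beta,\ \frac{\chi_\alpha L_0T^{1-\alpha}}{\sqrt{1-\alpha}}+c_p\chi_\beta L_1T^{1/2-\beta}\big)&\colon L_1>0.
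\end{cases}
\]
For $r<1/q$ and $n\ge1$ put $\theta_0(r)=1$,
\begin{equation}
\label{eq:theta}
\theta_n(r)=\Lambda^n\prod_{k=0}^{n-1}\BB\big(1-\gamma,\,k(1-\gamma)+1-qr\big)^{1/q},
\qquad
\Theta_r=\big(q\,\mathrm E_{qr,\gamma}[q\Lambda^q]\big)^{1/q}.
\end{equation}
Inserting the two values of $(q,\gamma,\Lambda)$ shows that $\Theta_r$ is the number called $\Theta^{\alpha,\beta,r}_{A,\eta,p,T}(L_0,L_1)$ in~\cite{ajk}.

Unless stated otherwise, processes are indexed by $(0,T]$, and predictability refers to the trace of the predictable $\sigma$-algebra on $(0,T]\times\Omega$. For an $H$-valued process $Y$ and $r\in\R$ let
\[
|Y|_r=\sup_{t\in(0,T]}(t/T)^r\,\nrm{Y_t}{H}\in[0,\infty].
\]
This quantity is nonincreasing in $r$. Hence the set $\cL$ of all predictable $H$-valued processes $Y$ with $|Y|_r<\infty$ for some $r<1/q$ is a vector space. Equalities between processes are meant up to modification.

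\subsection{Predictable limits and singular convolutions}
\label{sec:convolutions}

The first lemma will produce both the predictable modifications of the convolutions and the limit of the Picard iteration. The pointwise limit in its proof is a standard device; cf.\ \cite[Proposition~3.6]{dz92} and the proofs of \cite[Lemmas~2.1 and~2.5]{ajk}.

\begin{lemma}[Predictable limits]
\label{lem:limit}
Let $Z^n$, $n\in\N_0$, be predictable $H$-valued processes with $\sum_{n=0}^\infty\nrm{Z^{n+1}_t-Z^n_t}{H}<\infty$ for every $t\in(0,T]$. Then there is a predictable $H$-valued process $X$ such that for all $t\in(0,T]$ and $n\in\N_0$,
\[
\nrm{X_t-Z^n_t}{H}\le\sum_{k=n}^\infty\nrm{Z^{k+1}_t-Z^k_t}{H}.
\]
\end{lemma}

\begin{proof}
The set $C=\{(t,\omega)\colon\sum_n\|Z^{n+1}_t(\omega)-Z^n_t(\omega)\|_H<\infty\}$ is predictable. Thus $X=\lim_n\mathbf 1_CZ^n$ exists everywhere and is predictable. For fixed $t$ the series defining $C$ has finite expectation, so $X_t-Z^n_t=\sum_{k\ge n}(Z^{k+1}_t-Z^k_t)$ almost surely. Minkowski's inequality gives the claim.
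\end{proof}

\begin{lemma}[Convolutions]
\label{lem:conv}
Let $a<1$, $b<\frac12$, $K_0,K_1\ge0$, and let $f$ and $g$ be predictable processes with values in $H_{-\alpha}$ and $HS(U,H_{-\beta})$ such that for all $u\in(0,T]$,
\begin{equation}
\label{eq:fg}
\nrm{f_u}{H_{-\alpha}}\le K_0u^{-a},\qquad\nrm{g_u}{HS(U,H_{-\beta})}\le K_1u^{-b}.
\end{equation}
For $\varrho\in[0,\bar\varrho)$ and $0<s<t\le T$ put
\begin{align*}
P_\varrho(t)&=\frac{K_0\,\chi_{\alpha+\varrho}\,\BB(1-\alpha-\varrho,1-a)}{t^{a+\alpha+\varrho-1}}
+\frac{c_pK_1\,\chi_{\beta+\varrho}\,\BB(1-2\beta-2\varrho,1-2b)^{1/2}}{t^{b+\beta+\varrho-1/2}},\\
Q(s,t)&=\frac{K_0\,\chi_\alpha\,(t-s)^{1-\alpha}}{(1-\alpha)\min\{s^a,t^a\}}
+\frac{c_pK_1\,\chi_\beta\,(t-s)^{1/2-\beta}}{\sqrt{1-2\beta}\,\min\{s^b,t^b\}} .
\end{align*}
Then, for all such $\varrho,s,t$,
\begin{enumerate}[(i)]
\item the integral $\int_0^t\|e^{(t-u)A}f_u\|_H+\|e^{(t-u)A}g_u\|_{HS(U,H)}^2\dd u$ is almost surely finite, and
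\[
I_t=\int_0^te^{(t-u)A}f_u\dd u+\int_0^te^{(t-u)A}g_u\dd W_u
\]
satisfies $\nrm{I_t}{H_\varrho}\le P_\varrho(t)$,
\item $\nrm{I_t-I_s}{H}\le\kappa_\varrho(t-s)^\varrho P_\varrho(s)+Q(s,t)$, and
\item the $H$-valued process $I$ has a predictable modification.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le s<t\le T$ let $I_{s,t}$ be defined like $I_t$, with both integrals taken over $(s,t)$. The integrands are predictable with values in $H_\varrho$ and $HS(U,H_\varrho)$. Minkowski's inequality, \eqref{eq:BDG}, \eqref{eq:semigroup}, and~\eqref{eq:fg} give
\begin{equation}
\label{eq:basic}
\begin{split}
\nrm{I_{s,t}}{H_\varrho}
&\le\int_s^t\nrm{e^{(t-u)A}f_u}{H_\varrho}\dd u
+c_p\Big[\int_s^t\nrm{e^{(t-u)A}g_u}{HS(U,H_\varrho)}^2\dd u\Big]^{1/2}\\
&\le K_0\chi_{\alpha+\varrho}\int_s^t\frac{\mathrm du}{(t-u)^{\alpha+\varrho}\,u^{a}}
+c_pK_1\chi_{\beta+\varrho}\Big[\int_s^t\frac{\mathrm du}{(t-u)^{2\beta+2\varrho}\,u^{2b}}\Big]^{1/2}.
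\end{split}
\end{equation}
For $s=0$ the last line equals $P_\varrho(t)<\infty$ by~\eqref{eq:beta}. This shows that the integrals exist and proves~(i). For $s>0$ and $\varrho=0$ the last line is at most $Q(s,t)$, because a power of $u$ attains its minimum over $[s,t]$ at an endpoint. Item~(ii) now follows from~(i), from~\eqref{eq:semigroup}, and from the almost sure identity
\[
I_t-I_s=(e^{(t-s)A}-\operatorname{Id}_H)I_s+I_{s,t}.
\]

For~(iii), put $I_0=0$ and let $t_n$ be the largest multiple of $2^{-n}T$ strictly below $t$. The step processes $Z^n_t=I_{t_n}$ are predictable since $I$ is adapted. Fix $\varrho\in(0,\bar\varrho)$. For each $t\in(0,T]$, item~(ii) gives $\nrm{I_t-Z^n_t}{H}=O(2^{-n\varrho})$ as $n\to\infty$. So Lemma~\ref{lem:limit} applies, and the process it provides is a modification of $I$.
\end{proof}

We can now give a meaning to the map $\Psi$ in~\eqref{eq:SEE}. Let $Y\in\cL$ and $r<1/q$ satisfy $|Y|_r<\infty$. Note that $u^{-x}\vee u^{-y}\le(T\vee1)^{|x-y|}u^{-(x\vee y)}$ for $u\in(0,T]$ and $x,y\in\R$. By~\eqref{eq:Lip} and~\eqref{eq:zero}, the predictable processes $f_u=\bF(u,Y_u)$ and $g_u=\bB(u,Y_u)$ therefore satisfy~\eqref{eq:fg} with
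\begin{equation}
\label{eq:data}
\begin{split}
(a,K_0)&=\big(r\vee\hat\alpha,\ (T\vee1)^{|r-\hat\alpha|}(\hat L_0+L_0T^r|Y|_r)\big),\\
(b,K_1)&=
\begin{cases}
(\hat\beta,\ \hat L_1)&\colon L_1=0,\\
\big(r\vee\hat\beta,\ (T\vee1)^{|r-\hat\beta|}(\hat L_1+L_1T^r|Y|_r)\big)&\colon L_1>0.
\end{cases}
\end{split}
\end{equation}
Here $a<1$ and $b<\frac12$. By Lemma~\ref{lem:conv} the integrals in~\eqref{eq:SEE} exist, and from now on $\Psi(Y)$ denotes a predictable modification of their sum.

\begin{remark}
\label{rem:measurable}
Let $d\ge0$ and let $Y$ be a predictable $H_{-d}$-valued process with $Y((0,T]\times\Omega)\subseteq H$. Then $Y$ is also predictable as an $H$-valued process. Indeed, the processes $e^{(T/n)A}Y$, $n\ge1$, are predictable in $H$ by~\eqref{eq:semigroup}, and they converge pointwise in $H$ to $Y$.
\end{remark}

\subsection{The Picard series and the perturbation estimate}
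\label{sec:picard}

The next lemma is the estimate~\eqref{eq:intro.gain} announced in the introduction.

\begin{lemma}[Gain of a power of time]
\label{lem:gain}
Let $\varepsilon=(1-\gamma)/q$, let $r<1/q$, and let $Y,Z\in\cL$ satisfy $|Y-Z|_r<\infty$. Then
\[
|\Psi(Y)-\Psi(Z)|_{r-\varepsilon}\le\Lambda\,\BB(1-\gamma,1-qr)^{1/q}\,|Y-Z|_r .
\]
\end{lemma}

\begin{proof}
We apply item~(i) of Lemma~\ref{lem:conv} with $\varrho=0$ to $f_u=\bF(u,Y_u)-\bF(u,Z_u)$ and $g_u=\bB(u,Y_u)-\bB(u,Z_u)$. By~\eqref{eq:Lip} we may take $K_i=L_iT^r|Y-Z|_r$ for $i\in\{0,1\}$ and $a=r$, with $b=r$ if $L_1>0$ and $b=0$ if $L_1=0$. For $t\in(0,T]$ this gives
\begin{multline}
\label{eq:onestep}
(t/T)^{r-\varepsilon}\nrm{\Psi(Y)_t-\Psi(Z)_t}{H}\\
\le|Y-Z|_r\,T^\varepsilon\Big[\chi_\alpha L_0\,\BB(1-\alpha,1-r)\,t^{1-\alpha-\varepsilon}
+c_p\chi_\beta L_1\,\BB(1-2\beta,1-2b)^{1/2}\,t^{1/2-\beta-\varepsilon}\Big].
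\end{multline}
If $L_1=0$, then $\varepsilon=1-\alpha$ and this is the claim. If $L_1>0$, then $\varepsilon\le\bar\varrho$, so the right-hand side is largest at $t=T$. The Cauchy--Schwarz inequality for the measure $v^{-\alpha}\dd v$ on $(0,1)$ and the fact that $\BB$ decreases in its first argument show that
\[
\BB(1-\alpha,1-r)^2\le\frac{\BB(1-\alpha,1-2r)}{1-\alpha}\le\frac{\BB(1-\gamma,1-2r)}{1-\alpha}
\]
and $\BB(1-2\beta,1-2r)\le\BB(1-\gamma,1-2r)$. Inserting these two bounds into~\eqref{eq:onestep} proves the claim in this case too.
\end{proof}

In particular, $\Psi$ maps modifications to modifications. We now sum the Picard series.

\begin{prop}[Picard series]
\label{prop:picard}
Let $r<1/q$, let $Z\in\cL$, and let $G$ be a predictable $H$-valued process such that $D=|G+\Psi(Z)-Z|_r$ is finite. Then the equation $X=G+\Psi(X)$ has a unique solution $X\in\cL$, and
\begin{equation}
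\label{eq:picard}
|X-Z|_r\le D\sum_{n=0}^\infty\theta_n(r)\le D\,\Theta_r<\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma<1/q$. By~\eqref{eq:E} and~\eqref{eq:theta} we have $q\sum_{n\ge0}q^n\theta_n(\sigma)^q=\Theta_\sigma^q<\infty$. Hence
\begin{equation}
\label{eq:CS}
\sum_{n=0}^\infty\theta_n(\sigma)\le\Theta_\sigma<\infty .
\end{equation}
Indeed, equality holds if $q=1$, and if $q=2$ we use $(\sum_n\theta_n)^2\le(\sum_n2^{-n})(\sum_n2^n\theta_n^2)$.

Put $\Phi(Y)=G+\Psi(Y)$. Since $\Phi(Y)=Z+(\Phi(Z)-Z)+(\Psi(Y)-\Psi(Z))$, Lemma~\ref{lem:gain} shows that $\Phi$ maps $\cL$ into $\cL$. Applying that lemma with the exponents $\sigma,\sigma-\varepsilon,\dots,\sigma-(n-1)\varepsilon$ and using $q\varepsilon=1-\gamma$, we obtain
\begin{equation}
\label{eq:iterate}
|\Phi^n(Y)-\Phi^n(Y')|_\sigma\le|\Phi^n(Y)-\Phi^n(Y')|_{\sigma-n\varepsilon}\le\theta_n(\sigma)\,|Y-Y'|_\sigma
\end{equation}
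for all $n\in\N_0$ and all $Y,Y'\in\cL$ with $|Y-Y'|_\sigma<\infty$. Any two elements of $\cL$ satisfy this condition for some $\sigma<1/q$, and $\theta_n(\sigma)\to0$ by~\eqref{eq:CS}. So $\Phi$ has at most one fixed point in $\cL$.

Let $Z^n=\Phi^n(Z)$. Then~\eqref{eq:iterate} gives $|Z^{n+1}-Z^n|_r\le D\,\theta_n(r)$. By~\eqref{eq:CS} and Lemma~\ref{lem:limit} there is a predictable process $X$ with
\[
|X-Z^n|_r\le D\sum_{k=n}^\infty\theta_k(r)\qquad(n\in\N_0).
\]
The case $n=0$ proves~\eqref{eq:picard} and $X\in\cL$. Finally, $|\Phi(X)-X|_r\le\theta_1(r)|X-Z^n|_r+|Z^{n+1}-X|_r$, and the right-hand side tends to zero. Thus $X=\Phi(X)$.
\end{proof}

Every element of $\cL$ solves an equation of this form, which gives the following consequence. It is not needed for Theorem~\ref{thm:main}.

\begin{corollary}[Perturbation estimate]
\label{cor:perturbation}
For all $Y^1,Y^2\in\cL$ and $\lambda<1/q$ we have
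\[
|Y^1-Y^2|_\lambda\le\Theta_\lambda\,\big|Y^1-\Psi(Y^1)+\Psi(Y^2)-Y^2\big|_\lambda .
\]
\end{corollary}

\begin{proof}
If the right-hand side is finite, apply Proposition~\ref{prop:picard} with $r=\lambda$, $Z=Y^2$, and $G=Y^1-\Psi(Y^1)$. The unique solution is $X=Y^1$.
\end{proof}

The processes admitted in \cite[Proposition~2.7]{ajk} restrict to elements of $\cL$ by Remark~\ref{rem:measurable}. Multiplying the inequality in Corollary~\ref{cor:perturbation} by $T^\lambda$ gives the estimate stated there.

\subsection{Existence, uniqueness, and regularity of mild solutions}
\label{sec:theorem}

The following statement is \cite[Theorem~2.9]{ajk}. There it is also assumed that $\alpha+\hat\alpha<\frac32$ if $L_1>0$, which already follows from~\eqref{eq:lambda}.

\begin{theorem}
\label{thm:main}
In the setting of Subsection~\ref{sec:setting}, let $\delta,\lambda\in\R$ satisfy
\begin{equation}
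\label{eq:lambda}
\max\{\delta,\ \alpha+\hat\alpha-1,\ \beta+\hat\beta-\tfrac12\}\le\lambda<\frac1q=
\begin{cases}1&\colon L_1=0,\\ \frac12&\colon L_1>0,\end{cases}
\end{equation}
and let $\xi$ be an $\mathcal F_0$-measurable, $p$-integrable, $H_{-\delta^+}$-valued random variable such that $\sup_{t\in(0,T]}t^\delta\nrm{e^{tA}\xi}{H}<\infty$. Then the following hold.
\begin{enumerate}[(i)]
\item Up to modification there is exactly one predictable process $X\colon[0,T]\times\Omega\to H_{-\delta^+}$ with $X((0,T]\times\Omega)\subseteq H$ and $\sup_{t\in(0,T]}t^\lambda\nrm{X_t}{H}<\infty$ such that for every $t\in[0,T]$, almost surely,
\[
\int_0^t\|e^{(t-u)A}\bF(u,X_u)\|_H+\|e^{(t-u)A}\bB(u,X_u)\|^2_{HS(U,H)}\dd u<\infty
\]
and
\[
X_t=e^{tA}\xi+\int_0^te^{(t-u)A}\bF(u,X_u)\dd u+\int_0^te^{(t-u)A}\bB(u,X_u)\dd W_u .
\]
\item This process satisfies $\sup_{t\in(0,T]}t^\lambda\nrm{X_t}{H}\le T^\lambda\,\Theta_\lambda\,M<\infty$, where
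\[
M=\frac{\sup_{t\in(0,T]}t^\delta\nrm{e^{tA}\xi}{H}}{T^\delta}
+\frac{\chi_\alpha\hat L_0\,\BB(1-\alpha,1-\hat\alpha)}{T^{\alpha+\hat\alpha-1}}
+\frac{c_p\chi_\beta\hat L_1\,\BB(1-2\beta,1-2\hat\beta)^{1/2}}{T^{\beta+\hat\beta-1/2}} .
\]
\item Let $a,b,K_0,K_1$ be given by~\eqref{eq:data} with $Y=X$ and $r=\lambda$, so that $T^r|Y|_r$ is the supremum estimated in~(ii). Then for all $\varrho\in[0,\min\{1-\alpha,\frac12-\beta\})$ and $0<s<t\le T$,
\begin{align*}
&\frac{\nrm{X_t-X_s}{H}}{(t-s)^\varrho}
\le\frac{\kappa_\varrho\,\chi_{\varrho+\delta^+}\nrm{\xi}{H_{-\delta^+}}}{s^{\varrho+\delta^+}}\\
&\qquad+K_0\bigg[\frac{\chi_\alpha\,(t-s)^{1-\alpha-\varrho}}{(1-\alpha)\min\{s^a,t^a\}}
+\frac{\kappa_\varrho\,\chi_{\alpha+\varrho}\,\BB(1-\alpha-\varrho,1-a)}{s^{a+\alpha+\varrho-1}}\bigg]\\
&\qquad+c_pK_1\bigg[\frac{\chi_\beta\,(t-s)^{1/2-\beta-\varrho}}{\sqrt{1-2\beta}\,\min\{s^b,t^b\}}
+\frac{\kappa_\varrho\,\chi_{\beta+\varrho}\,\BB(1-2\beta-2\varrho,1-2b)^{1/2}}{s^{b+\beta+\varrho-1/2}}\bigg].
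\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The $H$-valued process $G_t=e^{tA}\xi$, $t\in(0,T]$, is adapted and continuous, hence predictable. We have $|G|_\lambda\le|G|_\delta$, and $|G|_\delta$ is the first term of $M$. By~\eqref{eq:zero}, Lemma~\ref{lem:conv} with $(\hat\alpha,\hat\beta,\hat L_0,\hat L_1)$ in place of $(a,b,K_0,K_1)$ gives $\nrm{\Psi(0)_t}{H}\le P_0(t)$. By~\eqref{eq:lambda} the function $t\mapsto(t/T)^\lambda P_0(t)$ is nondecreasing, and its value at $T$ is the sum of the other two terms of $M$. Therefore
\[
|G+\Psi(0)|_\lambda\le M<\infty .
\]
Proposition~\ref{prop:picard} with $Z=0$ and $r=\lambda$ now provides a unique $X\in\cL$ with $X=G+\Psi(X)$, and it shows that $|X|_\lambda\le\Theta_\lambda M$. Setting $X_0=\xi$ extends $X$ to a predictable $H_{-\delta^+}$-valued process on $[0,T]$. The integrability condition in~(i) holds by~\eqref{eq:data} and Lemma~\ref{lem:conv}. This proves existence and~(ii).

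Conversely, any process as in~(i) equals $\xi$ almost surely at time $0$. By Remark~\ref{rem:measurable} its restriction to $(0,T]$ belongs to $\cL$, and this restriction solves $X=G+\Psi(X)$. Uniqueness thus follows from Proposition~\ref{prop:picard}.

For~(iii), we use~\eqref{eq:semigroup} for $G_t-G_s=(e^{(t-s)A}-\operatorname{Id}_H)e^{sA}\xi$, and item~(ii) of Lemma~\ref{lem:conv}, now with the values~\eqref{eq:data}, for $\Psi(X)_t-\Psi(X)_s$. The result is
\[
\nrm{X_t-X_s}{H}\le\kappa_\varrho(t-s)^\varrho\Big[\chi_{\varrho+\delta^+}\,s^{-\varrho-\delta^+}\nrm{\xi}{H_{-\delta^+}}+P_\varrho(s)\Big]+Q(s,t).
\]
Dividing by $(t-s)^\varrho$ gives~(iii), and Theorem~\ref{thm:main} is proved.
\end{proof}

\end{document}
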